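\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\Z{\mathbb Z}
\def\G{\mathcal G}
\def\tri{\mathbin{\triangle}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\car}{car}

\begin{document}

\title[Gromov's hyperbolization and right-angled Artin groups]{The fundamental group of Gromov's hyperbolization embeds in a right-angled Artin group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed the fundamental group of Gromov's (non-strict) hyperbolization of any finite simplicial complex into a right-angled Artin group. In particular, this group is linear over $\Z$ and residually torsion-free nilpotent. For every prime $p$, the hyperbolization has a special cover whose degree is a power of $p$.
\end{abstract}

\maketitle

\section{Introduction: Gromov's hyperbolization.}

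Write $[n]=\{0,\ldots,n\}$. An \emph{$n$-piece} is a finite cube complex $X$ in which every cube $c$ has a non-empty set of colours $\col(c)\subseteq[n]$, with $\col(c')\subseteq\col(c)$ whenever $c'$ is a face of $c$. The cubes with $i\notin\col(c)$ form the \emph{facet} $\partial_iX$. A \emph{coloured complex} is a finite simplicial complex $L$ whose vertices are coloured by $[n]$ so that adjacent vertices have different colours.

Replacing the simplices of $L$ by the corresponding parts of $X$ produces a cube complex $X\tri L$. Its cubes are the pairs $(c,\sigma)$, where $c$ is a cube of $X$ and $\sigma$ is a simplex of $L$ with the set of colours $\col(c)$. The faces of $(c,\sigma)$ are the cubes $(c',\sigma')$ with $c'\subseteq c$ and $\sigma'\subseteq\sigma$.

The \emph{hyperbolized simplex} $X_n$ is an $n$-piece defined by induction. The piece $X_1$ is an edge with the colours $\{0,1\}$, whose ends have the colours $\{0\}$ and $\{1\}$. Given $X_n$, let $\Sigma$ be the barycentric subdivision of the boundary of the $(n+1)$-simplex. Its vertices are the non-empty proper subsets $F\subset[n+1]$, with $F$ coloured by $|F|-1$, and its simplices are chains of such subsets. Put
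$$Y=X_n\tri\Sigma,\qquad U=X_n\tri\Sigma_U,\qquad V=X_n\tri\Sigma_V,$$
where $\Sigma_U$ is spanned by the sets $F$ with $F\cap\{0,1\}\neq\{1\}$ and $\Sigma_V$ by those with $F\cap\{0,1\}\neq\{0\}$. The transposition $r=(0\,1)$ acts on $Y$ as a reflection whose two halves are $U$ and $V$. Subdivide $[-1,1]$ at $0$ and set
$$X_{n+1}=\bigl(Y\times[-1,1]\bigr)\big/\bigl((y,-1)\sim(y,1)\ \text{for}\ y\in V\bigr).$$
For a cube $y=(c,\sigma)$ of $Y$, denote by $\car(y)$ the largest set in the chain $\sigma$. The colours in $X_{n+1}$ are
$$\col(y\times\{1\})=\car(y),\qquad \col(y\times\{-1\})=r(\car(y))\qquad\text{for}\ y\subseteq U,$$
and every other cube has all the colours of $[n+1]$. For example, $X_2$ is a torus with one hole.

Let $K$ be a finite simplicial complex of dimension $n\geq1$, and colour its barycentric subdivision $K'$ by dimension. \emph{Gromov's hyperbolization} of $K$ is
$$\G(K)=X_n\tri K'.$$
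This is the cylinder construction of \cite[\S3.4]{G}; see also \cite[\S4c]{DJ1} and \cite{CD,LR}. The cube complex $\G(K)$ is non-positively curved, and therefore aspherical. There is a map $\G(K)\to K$ which is onto in integral homology. If $K$ is a closed oriented PL manifold, then so is $\G(K)$, and this map has degree one.

\medskip

Charney and Davis \cite{CD} follow $\G$ by a second step, which makes the curvature strictly negative. Lafont and Ruffoni \cite{LR} proved that the hyperbolic groups so obtained are virtually compact special, so that they have subgroups of finite index which embed in right-angled Artin groups. Related results on strict hyperbolization are in \cite{AOS,GLMR}. These proofs rest on theorems of Agol, Wise, Groves and Manning about hyperbolic and relatively hyperbolic groups, and Lafont and Ruffoni stress that strictness is crucial for their result. This leaves open the case of $\G(K)$ itself, whose fundamental group contains $\Z^2$ when $n\geq3$. As far as we know, even its residual finiteness has not been established.

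Here we prove that $\G(K)$ is virtually special and that the whole of its fundamental group, and not just a subgroup of finite index, embeds in a right-angled Artin group. The distinction matters in applications, since finite covers need not preserve the degree of a map or a torsion obstruction. For instance, we obtain a non-triangulable closed aspherical 4-manifold whose fundamental group is residually torsion-free nilpotent.

\section{The proof}

\subsection{Markings.}
Let $A$ be a finitely generated right-angled Artin group whose standard generators are divided into \emph{main} and \emph{auxiliary} ones. For a set $S$ of generators, $A_S$ is the subgroup generated by $S$. Two oriented edges of a cube complex with the same initial vertex \emph{span a square} if they form a corner of a square.

Let $Z$ be a finite cube complex. Suppose that each oriented edge $e$ of $Z$ is assigned a word
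$$\mu(e)=a\,s^{\varepsilon}\,b,$$
where $s$ is a main generator, $\varepsilon=\pm1$, and $a,b$ are words in the auxiliary generators and their inverses. The reversed edge $\bar e$ is assigned the inverse word. We call $s$ the \emph{letter} of $e$ and
$$\tau(e)=a\,s^{\varepsilon}a^{-1}\in A$$
the \emph{tag} of $e$. The assignment $\mu$ is a \emph{marking} of $Z$ in $A$ if
\begin{itemize}
\item[(M1)] the product of the $\mu(e)$ around each square is trivial in $A$;
\item[(M2)] distinct edges with the same initial vertex have distinct tags;
\item[(M3)] two edges with the same initial vertex span a square if and only if their letters are different and their tags commute.
\end{itemize}
By (M1), a marking defines a homomorphism $\pi_1(Z,z)\to A$ for each vertex $z$.

\begin{lem}\label{inj}
The homomorphism $\pi_1(Z,z)\to A$ defined by a marking is injective.
\end{lem}

In the absence of auxiliary generators this is the criterion of Crisp and Wiest \cite{CW} and of Haglund and Wise \cite{HW}. The proof lifts commutations of labelled crossings to homotopies, as is done for cactus groups in \cite{M}. The use of conjugates of generators as labels goes back to Kim and Koberda \cite{KK}.

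\begin{proof}
Let $\widetilde C$ be the universal cover of the Salvetti complex of $A$. It is a CAT(0) cube complex whose 1-skeleton is the Cayley graph of $A$, and each of its hyperplanes cuts it into two parts \cite{S}. To the edge from $g$ to $gs^{\varepsilon}$ attach the element $gs^{\varepsilon}g^{-1}$. Parallel oriented edges get the same element. Thus each co-oriented hyperplane has a generator and an element, and two hyperplanes which cross have different generators and commuting elements. A hyperplane is \emph{main} if its generator is main.

An edge path $\gamma=e_1\cdots e_m$ in $Z$ gives the path in $\widetilde C$ which starts at $1$ and reads the word $\mu(e_1)\cdots\mu(e_m)$. Let $H_1,\ldots,H_m$ be the main hyperplanes that it crosses, in this order, and put $g_j=\mu(e_1)\cdots\mu(e_j)$. Co-orient $H_j$ against the path and $H_{j+1}$ along it. Their elements are then
$$g_j\,\tau(\bar e_j)\,g_j^{-1}\qquad\text{and}\qquad g_j\,\tau(e_{j+1})\,g_j^{-1}.$$
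We make three observations.

(a) \emph{If $H_j=H_{j+1}$, then $e_{j+1}=\bar e_j$.} Two successive crossings of a hyperplane have opposite directions, so $\tau(\bar e_j)=\tau(e_{j+1})$ and (M2) applies.

(b) \emph{If $H_j$ crosses $H_{j+1}$, then $\bar e_j$ and $e_{j+1}$ span a square.} This follows from (M3).

(c) \emph{If $\bar e_j$ and $e_{j+1}$ span a square, then replacing $e_je_{j+1}$ by the other two sides $ff'$ interchanges $H_j$ and $H_{j+1}$ and preserves the directions in which they are crossed.} Indeed, $H_j\neq H_{j+1}$ since their generators differ, so both hyperplanes separate $g_{j-1}$ from $g_{j+1}$. By (M1), the word $\mu(f)\mu(f')$ also leads from $g_{j-1}$ to $g_{j+1}$, and so it crosses both of them. It crosses $H_{j+1}$ first, because $f$ and $e_j$ have different letters.

Fix a homotopy class of paths relative to the ends, and suppose that some shortest path in this class has $H_j=H_k$ with $j<k$. Choose this path and the indices so that $k-j$ is minimal. By (a), we have $k>j+1$. By minimality, $H_{j+1}$ occurs only once among $H_j,\ldots,H_k$. It therefore separates two edges dual to $H_j$, which means that it crosses $H_j$. Now (b) and (c) give a homotopic path of the same length with a smaller value of $k-j$, a contradiction.

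Hence, for a shortest path $\gamma$ the hyperplanes $H_1,\ldots,H_m$ are distinct, and each of them separates $1$ from $g_m$. If $\gamma$ is an essential loop, then $m>0$ and $g_m\neq1$.
\end{proof}

A subcomplex $B$ of a marked complex is \emph{parabolic} if there is a set $S$ of generators such that, for each edge $e$ whose initial vertex is in $B$,
\begin{itemize}
\item if $e\subseteq B$, the word $\mu(e)$ involves only the generators in $S$;
\item if $e\not\subseteq B$, then $\tau(e)\notin A_S$.
\end{itemize}
The whole complex is parabolic, with $S$ the set of all generators.

\begin{lem}\label{prod}
If $Y$ is marked, then $Y\times[0,1]$ has a marking for which $B\times\{0\}$ and $B\times\{1\}$ are parabolic whenever $B\subseteq Y$ is parabolic.
\end{lem}

\begin{proof}
Add to $A$ a main generator $h$ which commutes with all the others. Assign the word $\mu(e)$ to $e\times\{0\}$ and $e\times\{1\}$, and the word $h$ to each vertical edge oriented upwards. There is exactly one vertical edge at each vertex. Its tag $h^{\pm1}$ is central and lies outside $A$, and it spans a square with each horizontal edge at that vertex. The conditions (M1)--(M3) follow, and the set $S$ which serves for $B$ also serves for its two copies.
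\end{proof}

\subsection{Branching along parabolic subcomplexes.}
Let $X$ be marked in $A$, and let $D_i$, $i\in I$, be finitely many parabolic subcomplexes of $X$, with the sets of generators $S_i$. Consider a map $\varphi:Z\to X$ of finite cube complexes which takes each cube isomorphically onto a cube. For a cube $c$ of $Z$ and a vertex $z$ of $c$, put
$$I(z,c)=\{\,i\in I\ :\ \varphi(z)\in D_i,\ \varphi(c)\not\subseteq D_i\,\}.$$
Suppose that $c$ is given a \emph{name} $\nu_i(c)$ for each $i$ which belongs to $I(z,c)$ for some $z$. Two edges $e,f$ with the same initial vertex $z$ are \emph{compatible} if $\nu_i(e)=\nu_i(f)$ for all $i\in I(z,e)\cap I(z,f)$. We say that $\varphi$, with these names, is a \emph{branching} if
\begin{itemize}
\item[(B1)] $\nu_i(c')=\nu_i(c)$ whenever $c'$ is a face of $c$ and $\nu_i(c')$ is defined;
\item[(B2)] compatible edges with the same image are equal;
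\item[(B3)] compatible edges span a square whenever their images do.
\end{itemize}

Let $B\subseteq X$ be parabolic and let $N$ be a set of names. A subcomplex $C\subseteq\varphi^{-1}(B)$ is \emph{of type $(B,N)$} if, for each edge $e$ with the initial vertex $z\in C$,
$$e\subseteq C\quad\Longleftrightarrow\quad \varphi(e)\subseteq B\ \text{ and }\ \nu_i(e)\in N\ \text{for all}\ i\in I(z,e).$$

\begin{prop}\label{branch}
If $\varphi:Z\to X$ is a branching, then $Z$ has a marking for which every subcomplex of type $(B,N)$, for any $B$ and $N$, is parabolic.
\end{prop}

\begin{proof}
Add to $A$ an auxiliary generator $t_{i,\nu}$ for each $i\in I$ and each name $\nu$. Let the new generators commute with each other, and let $t_{i,\nu}$ commute with the generators in $S_i$. Call the resulting right-angled Artin group $A'$. Fix an order on $I$ and set
$$T(z,c)=\prod_{i\in I(z,c)}t_{i,\nu_i(c)}.$$
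For an edge $e$ of $Z$ going from $z$ to $z'$, define
$$\mu'(e)=T(z,e)\,\mu(\varphi e)\,T(z',e)^{-1}.$$
Then $e$ has the same letter as $\varphi e$, and its tag is $\tau'(e)=T(z,e)\,\tau(\varphi e)\,T(z,e)^{-1}$.

Suppose that $e$ is a side of a square $q$. By (B1),
$$T(z,q)=T(z,e)R\qquad\text{and}\qquad T(z',q)=T(z',e)R,$$
where $R$ is the product of the $t_{i,\nu_i(q)}$ over those $i$ for which $D_i$ contains $\varphi e$ but not $\varphi q$. For each such $i$ the word $\mu(\varphi e)$ involves only the generators in $S_i$, so $R$ commutes with every generator occurring in it. Therefore
$$\mu'(e)=T(z,q)\,\mu(\varphi e)\,T(z',q)^{-1},\qquad \tau'(e)=T(z,q)\,\tau(\varphi e)\,T(z,q)^{-1}.$$
The first formula gives (M1). The second gives the ``only if'' part of (M3).

For the remaining conditions we use the retraction $\rho:A'\to A$ which kills all the new generators, and the retractions which kill all but one of them. Let $i\in I(z,e)$ and $t=t_{i,\nu_i(e)}$, and consider the retraction onto the HNN extension
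$$\rho_t:A'\to\langle A,t\mid ta=at\ \text{for}\ a\in A_{S_i}\rangle.$$
The edge $\varphi e$ starts in $D_i$ and does not lie in $D_i$, so $x=\tau(\varphi e)$ is not in $A_{S_i}$. By Britton's lemma,
\begin{equation}\label{britton}
\rho_t(\tau'(e))=txt^{-1}\notin A.
\end{equation}
Let $f$ be another edge starting at $z$, with $i\in I(z,f)$ and $\nu_i(f)\neq\nu_i(e)$. Then $\rho_t(\tau'(f))$ equals $y=\tau(\varphi f)$, which also lies in $A\setminus A_{S_i}$. Britton's lemma shows that
$$txt^{-1}\,y\,tx^{-1}t^{-1}\,y^{-1}\neq1.$$
It follows that \emph{two edges at $z$ whose tags commute are compatible}.

If $\tau'(e)=\tau'(f)$, then $e$ and $f$ are compatible, and applying $\rho$ we get $\varphi e=\varphi f$ from (M2) for $X$. Hence $e=f$ by (B2), and this proves (M2). Similarly, if $e$ and $f$ have different letters and commuting tags, then they are compatible and their images span a square. By (B3) they span a square themselves, which completes the proof of (M3).

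Finally, let $C$ be of type $(B,N)$ and let $S$ be the set of generators for $B$. Put
$$S'=S\cup\{\,t_{i,\nu}\ :\ i\in I,\ \nu\in N\,\},$$
and let $e$ start at $z\in C$. If $e\subseteq C$, the definition of the type, applied to $e$ and to $\bar e$, shows that $\mu'(e)$ involves only the generators in $S'$. If $e\not\subseteq C$, there are two cases. When $\varphi e\not\subseteq B$, the element $\rho(\tau'(e))=\tau(\varphi e)$ is not in $A_S=\rho(A'_{S'})$. Otherwise, $\nu_i(e)\notin N$ for some $i\in I(z,e)$. For $t=t_{i,\nu_i(e)}$ we then have $\rho_t(A'_{S'})\subseteq A$, and \eqref{britton} applies. In both cases $\tau'(e)\notin A'_{S'}$.
\end{proof}

\subsection{The hyperbolized simplices.}
Call a piece $X$ \emph{good} if
\begin{itemize}
\item[(G1)] it has a marking for which all the facets are parabolic;
\item[(G2)] at each corner of each square $q$, one of the two sides has the set of colours $\col(q)$.
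\end{itemize}
Recall that a subcomplex $L_0\subseteq L$ is \emph{full} if it contains every simplex of $L$ whose vertices are in $L_0$.

\begin{lem}\label{glue}
If $X$ is a good piece and $L$ is a coloured complex, then $X\tri L$ has a marking for which $X\tri L_0$ is parabolic for every full subcomplex $L_0\subseteq L$.
\end{lem}

\begin{proof}
Take $\varphi(c,\sigma)=c$ and $D_i=\partial_iX$, and let $\nu_i(c,\sigma)$ be the vertex of $\sigma$ of colour $i$. The condition (B1) is clear.

Let $(e,\sigma)$ and $(f,\sigma')$ be compatible edges at the vertex $(x,\omega)$. The simplices $\sigma$ and $\sigma'$ have the same vertex of each colour in $\col(e)\cap\col(f)$. For the colours in $\col(x)$ this holds because both simplices contain $\omega$, and for the other colours it is the definition of compatibility. If $e=f$, then $\sigma=\sigma'$, which is (B2). If $e$ and $f$ span a square $q$, then by (G2) we may assume that $\col(f)=\col(q)$. In this case $\sigma\subseteq\sigma'$, and the two edges span the square $(q,\sigma')$. This is (B3).

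Let $L_0$ be full and $\omega\in L_0$. A simplex $\sigma\supseteq\omega$ lies in $L_0$ if and only if its vertices outside $\omega$ do. Hence $X\tri L_0$ is of type $(X,N)$, where $N$ is the set of vertices of $L_0$, and Proposition~\ref{branch} applies.
\end{proof}

\begin{prop}\label{good}
The hyperbolized simplex $X_n$ is good for all $n\geq 1$.
\end{prop}

\begin{proof}
Mark the edge $X_1$ by the generator of $\Z$. Its ends are parabolic, with $S=\emptyset$, and there are no squares. Now assume that $X_n$ is good, and use the notation of the Introduction.

We begin with (G2) for $X_{n+1}$. If one of the two sides at a corner of a square has all the colours, then so does the square. Otherwise, the square is $(q,\sigma)\times\{\epsilon\}$ with $\epsilon=\pm1$, and both sides come from edges of $U$. By (G2) for $X_n$, one of these edges is of the form $(e,\sigma)$, with the same chain $\sigma$. Thus $(q,\sigma)$ lies in $U$ and $\car(q,\sigma)=\car(e,\sigma)$, as required.

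To prove (G1), let $Y_i=X_n\tri\Sigma_i$, where $\Sigma_i$ is spanned by the sets which do not contain $i$. The subcomplexes $\Sigma_V$, $\Sigma_i$ and $\Sigma_U\cap\Sigma_i$ of $\Sigma$ are full. By Lemmas~\ref{glue} and~\ref{prod}, the complex $Y\times[0,1]$ has a marking for which
$$D_0=Y\times\{0\},\qquad D_1=V\times\{1\},\qquad B_i=(U\cap Y_i)\times\{1\}\quad (i\in[n+1])$$
are parabolic.

The complex $X_{n+1}$ consists of two copies of $Y\times[0,1]$, a positive and a negative half, glued along the disjoint subcomplexes $D_0$ and $D_1$. Let
$$\varphi:X_{n+1}\to Y\times[0,1],\qquad \varphi(y,u)=(y,|u|).$$
A cube whose image meets $D_i$ without being contained in it belongs to exactly one half. Let its name $\nu_i$ be the sign of this half. Then (B1) holds. Two compatible edges lie in a common half, and $\varphi$ is an isomorphism on each half; this gives (B2) and (B3). So $\varphi$ is a branching.

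It remains to identify the facets. By the definition of the colours,
$$\partial_iX_{n+1}=\bigl((U\cap Y_i)\times\{1\}\bigr)\cup\bigl((U\cap Y_{r(i)})\times\{-1\}\bigr).$$
For $i\geq2$ this is $\varphi^{-1}(B_i)$, which is of type $(B_i,\{+,-\})$. For the other two facets, note that $Y_1\subseteq U$ and $U\cap Y_0=Y_0\cap Y_1\subseteq V$. The two copies of $U\cap Y_0$ are therefore identified in $X_{n+1}$, and
$$\partial_1X_{n+1}=Y_1\times\{1\},\qquad \partial_0X_{n+1}=Y_1\times\{-1\}.$$
These are the copies of $B_1$ in the two halves, and they are of types $(B_1,\{+\})$ and $(B_1,\{-\})$ respectively. By Proposition~\ref{branch}, there is a marking of $X_{n+1}$ for which all the facets are parabolic.
\end{proof}

Lemma~\ref{glue} and Proposition~\ref{good} provide a marking of $X_n\tri L$ for every coloured complex $L$. Right-angled Artin groups are linear over $\Z$ by \cite{DJ2}, and the Magnus expansion in partially commuting variables shows that they are residually torsion-free nilpotent \cite{DK}. Together with Lemma~\ref{inj}, this proves

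\begin{thm}\label{main}
For every coloured complex $L$, the fundamental group of each component of $X_n\tri L$ embeds in a finitely generated right-angled Artin group. In particular, for every finite simplicial complex $K$, the fundamental group of each component of $\G(K)$ is linear over $\Z$ and residually torsion-free nilpotent.
\end{thm}

Davis and Januszkiewicz \cite[\S5a]{DJ1} constructed a closed aspherical 4-manifold which cannot be triangulated and is not homotopy equivalent to a closed PL manifold. It is homotopy equivalent to Gromov's hyperbolization of the $E_8$ homology manifold. This example and the properties of $\G$ recalled in the Introduction give

\begin{cor}
Every closed connected oriented PL manifold receives a map of degree one from a closed aspherical PL manifold whose fundamental group is a subgroup of a right-angled Artin group. There is a non-triangulable closed aspherical $4$-manifold whose fundamental group is a subgroup of a right-angled Artin group.
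\end{cor}

\subsection{The special covers.}
A non-positively curved cube complex is \emph{special} \cite{HW} if its hyperplanes are two-sided, do not cross themselves, do not directly self-osculate and do not inter-osculate. The third condition says that distinct oriented edges with the same initial vertex are never parallel, that is, never related by a sequence of passages to the opposite side of a square. The fourth says that if two hyperplanes cross, then any two edges dual to them with the same initial vertex span a square.

\begin{thm}
For every finite simplicial complex $K$ and every prime $p$, each component of $\G(K)$ has a special regular cover whose degree is a power of $p$.
\end{thm}

\begin{proof}
Let $\mu$ be a marking of $\G(K)$ in $A$. The group $A$ is finitely generated and residually torsion-free nilpotent, and so it is residually a finite $p$-group. There are only finitely many tags. Hence there is a homomorphism $\theta$ from $A$ to a finite $p$-group $Q$ under which distinct tags remain distinct and non-commuting tags remain non-commuting.

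By (M1), the map $\theta\circ\mu$ defines a cover of $\G(K)$. Its vertices are the pairs $(z,g)$ with $g\in Q$, and an edge $e$ from $z$ to $z'$ lifts to an edge from $(z,g)$ to $(z',g\,\theta(\mu(e)))$. Each component of this cover is a regular cover of a component of $\G(K)$, and its deck group is a subgroup of $Q$.

If $\mu(e)=as^{\varepsilon}b$, give the above lift of $e$ the label
$$\bigl(s^{\varepsilon},\ g\,\theta(\tau(e))\,g^{-1}\bigr).$$
Reversing an edge inverts both entries of its label. By observation (c) in the proof of Lemma~\ref{inj}, parallel oriented edges have the same label.

The first entry of the label shows that the hyperplanes are two-sided and, by (M3), that they do not cross themselves. By (M2) and the choice of $\theta$, distinct edges with the same initial vertex have distinct labels, so there is no direct self-osculation. If two hyperplanes cross, then their letters are different and the second entries of their labels commute. Two edges dual to them with a common initial vertex then project to edges whose tags commute in $Q$, and therefore in $A$. By (M3) the projections span a square, and this square lifts to the cover. So there is no inter-osculation.
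\end{proof}

\begin{thebibliography}{99}

\bibitem{AOS} G.~Avramidi, B.~Okun, K.~Schreve, Homology growth, hyperbolization, and fibering, arXiv:2301.06112.

\bibitem{CD} R.~Charney, M.~Davis, Strict hyperbolization, Topology, {\bf 34} (1995), 329--350.

\bibitem{CW} J.~Crisp, B.~Wiest, Embeddings of graph braid and surface groups in right-angled Artin groups and braid groups, Algebraic and Geometric Topology, {\bf 4} (2004), 439--472.

\bibitem{DJ1} M.~Davis, T.~Januszkiewicz, Hyperbolization of polyhedra, Journal of Differential Geometry, {\bf 34} (1991), 347--388.

\bibitem{DJ2} M.~Davis, T.~Januszkiewicz, Right-angled Artin groups are commensurable with right-angled Coxeter groups, Journal of Pure and Applied Algebra, {\bf 153} (2000), 229--235.

\bibitem{DK} G.~Duchamp, D.~Krob, The lower central series of the free partially commutative group, Semigroup Forum, {\bf 45} (1992), 385--394.

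\bibitem{G} M.~Gromov, Hyperbolic groups, in: Essays in Group Theory, MSRI Publications, {\bf 8} (1987), 75--263.

\bibitem{GLMR} D.~Groves, J.-F.~Lafont, J.~Manning, L.~Ruffoni, Relative cubulation of relative strict hyperbolization, arXiv:2304.14946.

\bibitem{HW} F.~Haglund, D.~Wise, Special cube complexes, Geometric and Functional Analysis, {\bf 17} (2008), 1551--1620.

\bibitem{KK} S.~Kim, T.~Koberda, Embedability between right-angled Artin groups, Geometry and Topology, {\bf 17} (2013), 493--530.

\bibitem{LR} J.-F.~Lafont, L.~Ruffoni, Special cubulation of strict hyperbolization, arXiv:2206.03620.

\bibitem{M} J.~Mostovoy, The pure cactus group is residually nilpotent, arXiv:1804.09165.

\bibitem{S} M.~Sageev, Ends of group pairs and non-positively curved cube complexes, Proceedings of the London Mathematical Society, {\bf 71} (1995), 585--617.

\end{thebibliography}
\end{document}
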